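\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{letterlemma}[lettertheorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\nm}[1]{\left\|#1\right\|}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}

\title[Strong continuity in Besov spaces]{Existence of maximal subspaces of strong continuity in Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\phi_t)$ be a semigroup of holomorphic self-maps of the unit disk. On the Besov space $B^p$, $1<p<2$, the operators $C_tf=f\circ\phi_t$ can be unbounded even when every $\phi_t$ lies in $B^p$. Anderson, Jovovic and Smith constructed such a semigroup and left open whether it has a maximal subspace of strong continuity.

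We prove that it does not, and we decide the existence of this subspace for two classes of Koenigs domains. We also characterize, with no a priori hypothesis, the semigroups that are strongly continuous on $B^p$. Finally, we show that every semigroup is strongly continuous on the weighted Dirichlet space $D^p_s$ if and only if $s>p-2$ or $s=p-2\ge0$.
\end{abstract}

\maketitle

\section{Introduction}

A family $(T_t)_{t\ge0}$ of bounded operators on a Banach space, with $T_0=I$ and $T_{t+s}=T_tT_s$, is a strongly continuous semigroup when $T_tx\to x$ as $t\to0^+$ for each vector $x$. In function theory the basic examples come from flows. A semigroup $(\phi_t)$ of holomorphic self-maps of the unit disk $\D$ gives the composition operators $C_tf=f\circ\phi_t$, and one asks on which spaces of holomorphic functions they are strongly continuous.

We consider the spaces $D^p_s$, $1<p<\infty$, $s>-1$, with norm
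\[
\nm{f}_{D^p_s}=|f(0)|+\nm{f'}_{A^p_s},\qquad \nm{g}^p_{A^p_s}=\int_\D|g(z)|^p(1-|z|^2)^s\,dA(z),
\]
and above all the Besov spaces $B^p=D^p_{p-2}$. Every semigroup is strongly continuous on the Hardy spaces, by Berkson and Porta \cite{BP}, and on the Bergman and Dirichlet spaces, by Siskakis \cite{S87,S96}. Anderson, Jovovic and Smith \cite{AJS} added $B^p$ for $p\ge2$. Chalmoukis and Moreno \cite[Corollary 6.3]{CM} added $D^p_s$ for $s>p-2$, under the restriction $s\ge0$.

When strong continuity fails on a space $X$, one looks for the part of $X$ on which it survives. A closed subspace $Y\subset X$ will be called a \emph{subspace of strong continuity} if $C_tY\subset Y$ for all $t$ and $\nm{C_tf-f}\to0$ as $t\to0^+$ for all $f\in Y$. If one of these subspaces contains all the others, it is the \emph{maximal subspace of strong continuity} $[\phi_t,X]$. It exists whenever $\sup_{t\le1}\nm{C_t}<\infty$, and under this hypothesis it has been studied in $BMOA$, the Bloch space and many related spaces \cite{B08,B13,CD,CM}.

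For $B^p$ with $1<p<2$ the hypothesis can fail. To describe what is known, let $E\subset\T$ be a non-empty compact set of length zero and put
\begin{equation}\label{eq:comb}
\Omega_E=\C\setminus\{r\zeta:r\ge1,\ \zeta\in E\},\qquad \phi_t=h^{-1}(e^{-t}h),
\end{equation}
where $h:\D\to\Omega_E$ is conformal and $h(0)=0$. Let $E_p$ consist of $1$ and the points $e^{\pm i\theta_n}$, where $\theta_n=\sum_{k\ge n}k^{-4/(p-1)}$, $n\ge1$.

\begin{lettertheorem}[{\cite[Corollary 3.2, Theorem 3.6, Proposition 3.8]{AJS}}]\label{thm:A}
Let $1<p<2$.
\begin{itemize}
\item[(i)] If $\sup_{t\le1}\nm{C_t}_{B^p}<\infty$, then $[\phi_t,B^p]=B^p$ if and only if $\phi_t\to z$ in $B^p$ as $t\to0^+$.
\item[(ii)] The semigroup \eqref{eq:comb} with $E=E_p$ is contained in $B^p$ and $\phi_t\to z$ in $B^p$, but the operators $C_t$ are not all bounded on $B^p$.
\end{itemize}
\end{lettertheorem}

Two problems remain. Part (i) assumes a uniform bound and does not say which semigroups have it. For the semigroup in (ii), the very existence of $[\phi_t,B^p]$ is left open in \cite[Remark 3.7]{AJS}. The purpose of this paper is to solve both problems.

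The answers are expressed in the Koenigs model. There is a conformal map $h$ of $\D$ onto a domain $\Omega$ such that $h\circ\phi_t=L_t\circ h$, where $L_tw=e^{-\lambda t}w$ if the semigroup is elliptic and $L_tw=w+it$ otherwise. We write
\[
\delta(w)=\dist(w,\C\setminus\Omega),\qquad \nu_p(U)=\int_{U\cap\Omega}\delta^{p-2}\,dA,
\]
and $D(c,r)$ for the open Euclidean disk with center $c$ and radius $r$.

\begin{theorem}\label{thm:char}
Let $1<p<2$ and let $(\phi_t)$ be a non-trivial semigroup. The following are equivalent.
\begin{itemize}
\item[(i)] $[\phi_t,B^p]$ exists and equals $B^p$.
\item[(ii)] $\sup_{t\le1}\nm{C_t}_{B^p}<\infty$.
\item[(iii)] There is a constant $C$ such that
\begin{equation}\label{eq:cond}
\nu_p(D(c,r))\le Cr^p\quad\text{whenever}\quad L_1(D(c,2r))\subset\Omega.
\end{equation}
\end{itemize}
\end{theorem}

So the convergence in Theorem \ref{thm:A}(i) is automatic, and everything depends on the uniform bound. Condition \eqref{eq:cond} is a one-sided, local form of the integrability condition for distance functions introduced by Aikawa \cite{Ai}.

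We come now to the existence problem. We denote the space of constant functions by $\C$.

\begin{theorem}\label{thm:exist}
Let $1<p<2$. Let $(\phi_t)$ be either a semigroup of the form \eqref{eq:comb}, or a non-trivial elliptic semigroup whose Koenigs domain is a bounded Jordan domain.
\begin{itemize}
\item[(a)] If $\nu_p$ is infinite on some bounded set, then $[\phi_t,B^p]=\C$.
\item[(b)] If \eqref{eq:cond} holds, then $[\phi_t,B^p]=B^p$.
\item[(c)] In every other case $[\phi_t,B^p]$ does not exist.
\end{itemize}
For \eqref{eq:comb}, put $d_E(\zeta)=\dist(\zeta,E)$. Then the hypothesis of \textup{(a)} holds exactly when $d_E^{p-2}\notin L^1(\T)$, and that of \textup{(b)} exactly when
\begin{equation}\label{eq:arcs}
\int_I d_E(\zeta)^{p-2}\,|d\zeta|\le C|I|^{p-1}\quad\text{for all arcs } I\subset\T .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:AJS}
For the semigroup of Theorem \ref{thm:A}\textup{(ii)}, the subspace $[\phi_t,B^p]$ does not exist.
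\end{corollary}

One might suspect that this is caused by the unboundedness of $C_t$. The next theorem shows that unboundedness is neither necessary nor sufficient for non-existence.

\begin{theorem}\label{thm:examples}
There are two semigroups, both contained in $B^p$ and satisfying $\phi_t\to z$ in $B^p$ for every $1<p<2$, with the following properties for every such $p$.
\begin{itemize}
\item[(i)] For the first, $C_t$ is compact on $B^p$ for all $t>0$, and $[\phi_t,B^p]$ does not exist. In fact, each subspace of strong continuity is properly contained in another.
\item[(ii)] For the second, $C_t$ is unbounded on $B^p$ for all $t>0$, and $[\phi_t,B^p]$ exists and equals $\C$.
\end{itemize}
\end{theorem}

By (i), the uniform bound in Theorem \ref{thm:A}(i) cannot be replaced by the boundedness of each $C_t$. By (ii), Theorem \ref{thm:exist}(c) does not extend to all Koenigs domains. We do not decide existence for an arbitrary domain that fails \eqref{eq:cond}.

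None of these phenomena occurs for $s>p-2$. Our last result gives the exact range of the Berkson--Porta theorem in the scale $D^p_s$.

\begin{theorem}\label{thm:range}
Let $1<p<\infty$ and $s>-1$. Every semigroup is strongly continuous on $D^p_s$ if and only if $s>p-2$ or $s=p-2\ge0$.
\end{theorem}

The new positive range is $p-2<s<0$. The argument of \cite{CM} for $s\ge0$ starts from the boundedness of all composition operators with univalent symbol, and this is no longer available. Indeed, Littlewood \cite{Li} found $\kappa>0$ and a bounded univalent function with Taylor coefficients $|a_n|>n^{\kappa-1}$ for infinitely many $n$. Such a function is not in $D^p_s$ when $s+1\le\kappa$.

Our approach comes from the work of Chalmoukis and Moreno \cite{CM}, which builds on \cite{B13,CD,Po78}. They describe the maximal subspace through a Volterra operator $T_\gamma$, and their key point is that the symbol $\gamma$ of a semigroup is far from arbitrary. Its derivative is built from a function of non-negative real part and it is univalent, so that integral conditions reduce to area estimates. Their description needs a uniform bound for $C_t$, but the properties of $\gamma$ do not. We use them to prove a Hardy inequality that reduces Theorem \ref{thm:range} to an area estimate, and to find a dense set of well-behaved functions in $T_\gamma(H^\infty)\oplus\C$. The remaining step toward Theorem \ref{thm:exist} is to approximate these functions from closed invariant subspaces on which $C_t$ is uniformly bounded. For Theorem \ref{thm:examples}(i) we adapt the construction of \cite{CD} and \cite[Section 5.2]{CM}, where functions of positive real part are added at separated scales, and apply it to the symbol itself.

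Section 2 fixes the notation. Section 3 reduces strong continuity to a Carleson condition, and Section 4 contains the estimates that depend on univalence. Section 5 deals with the integration operator and the constructions. The theorems are proved in Section 6.

We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. Constants may depend on the exponents and on the semigroup.

\section{Notation and definitions}

The facts on semigroups collected here can be found in \cite{BCD}. The trivial semigroup is excluded from now on. Each $\phi_t$ is univalent, and the infinitesimal generator $G$ satisfies
\begin{equation}\label{eq:gen}
\partial_t\phi_t=G\circ\phi_t=G\,\phi_t',\qquad G(z)=(\overline\tau z-1)(z-\tau)P(z),
\end{equation}
where $\tau\in\overline\D$ and $P$ is holomorphic and zero-free with $\Re P\ge0$. Conjugation by an automorphism replaces $C_t$ by similar operators and does not affect the Koenigs model. We therefore assume that $\tau=0$ (the elliptic case) or $\tau=1$. If $\tau=0$, then $h(0)=0$, $\lambda=P(0)$ and
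\begin{equation}\label{eq:koenigs}
zh'(z)/h(z)=\lambda/P(z).
\end{equation}
Here $\Re\lambda>0$, unless the $\phi_t$ are rotations and $\Omega$ is a disk. The symbol $\gamma$ of \cite{B13} and its Volterra operator are given by
\[
\gamma'(z)=\begin{cases}-1/P(z),&\tau=0,\\ i/\big((1-z)^2P(z)\big),&\tau=1,\end{cases}
\qquad T_\gamma g(z)=\int_0^zg(\zeta)\gamma'(\zeta)\,d\zeta .
\]

Let $\varrho$ be the hyperbolic distance, with density $(1-|z|^2)^{-1}$, and let $\Delta(a,r)$ be the corresponding open disks. We put
\[
d\Lambda(z)=\frac{dA(z)}{(1-|z|^2)^2},\qquad \phi_t^\#(z)=\frac{(1-|z|^2)|\phi_t'(z)|}{1-|\phi_t(z)|^2}.
\]
The Schwarz--Pick lemma gives $\phi_t^\#\le1$, and also
\begin{equation}\label{eq:schwarz}
1-|z|^2\lesssim1-|\phi_t(z)|^2,\qquad z\in\D,\ 0\le t\le1.
\end{equation}
By Koebe's theorem \cite[Corollary 1.4]{Po},
\begin{equation}\label{eq:koebe}
\tfrac14(1-|z|^2)|h'(z)|\le\delta(h(z))\le(1-|z|^2)|h'(z)|.
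\end{equation}
Hence, for $f$ holomorphic in $\Omega$ and $U\subset\D$ measurable,
\begin{equation}\label{eq:transfer}
\int_U|(f\circ h)'|^p(1-|z|^2)^{p-2}\,dA\asymp\int_{h(U)}|f'|^p\,d\nu_p .
\end{equation}
We identify $B^p$ with $B^p(\Omega)=\{f:f\circ h\in B^p\}$, where $C_t$ becomes $f\mapsto f\circ L_t$.

\section{Composition operators on $D^p_s$}

Throughout this section $1<p<\infty$ and $s>-1$. The first lemma is a familiar consequence of reflexivity.

\begin{lemma}\label{lem:weak}
A closed subspace $Y\subset D^p_s$, invariant under every $C_t$, is a subspace of strong continuity if and only if $\sup_{t\le1}\nm{C_t|_Y}<\infty$.
\end{lemma}

\begin{proof}
Each $C_t|_Y$ is bounded by the closed graph theorem, and strongly continuous semigroups are locally bounded \cite[Proposition I.5.5]{EN}. Conversely, a bound on $[0,1]$ gives a bound on every compact interval. Since $Y$ is reflexive, the point evaluations span a dense subspace of $Y^*$. It follows that $t\mapsto C_tf$ is weakly continuous for $f\in Y$. A weakly continuous semigroup is strongly continuous \cite[Theorem I.5.8]{EN}.
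\end{proof}

\begin{letterlemma}[{see \cite[Theorem 7.4]{Zhu}}]\label{lem:carleson}
Let $r>0$ and let $\mu$ be a positive Borel measure on $\D$. The best constant in $\int|g|^p\,d\mu\le C\nm{g}_{A^p_s}^p$, for $g$ holomorphic, is comparable to $\sup_a\mu(\Delta(a,r))(1-|a|^2)^{-s-2}$, with constants depending only on $p,s,r$.
\end{letterlemma}

With $\sigma=s-p+2$, define
\[
K_t(a,r)=\frac1{(1-|a|^2)^{\sigma}}\int_{\phi_t^{-1}(\Delta(a,r))}(\phi_t^\#)^p(1-|z|^2)^\sigma\,d\Lambda .
\]
The following reduction is standard. For a single operator on $B^p$, a version of it is used in \cite[Section 2.2]{AJS}.

\begin{lemma}\label{lem:K}
Fix $r>0$. Then $\sup_{t\le1}\nm{C_t}_{D^p_s}<\infty$ if and only if $K_t(a,r)$ is bounded for $a\in\D$ and $t\le1$.
\end{lemma}

\begin{proof}
The functionals $f\mapsto f(\phi_t(0))$, $t\le1$, are uniformly bounded. Let $\mu_t$ be the image of $|\phi_t'|^p(1-|z|^2)^s\,dA$ under $\phi_t$. Then $\nm{(C_tf)'}_{A^p_s}^p=\int|f'|^p\,d\mu_t$ and $\mu_t(\Delta(a,r))\asymp(1-|a|^2)^{s+2}K_t(a,r)$. Apply Lemma \ref{lem:carleson}.
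\end{proof}

\section{Univalent functions}

On the Besov line $\sigma=0$, and $K_t$ can be read from the Koenigs domain. For $w\in\Omega$ let $D_w=D(w,\delta(w)/2)$.

\begin{lemma}\label{lem:model}
Let $s=p-2$, $a\in\D$ and $w=h(a)$. Uniformly in $a$ and for $t$ in bounded sets,
\[
K_t(a,\tfrac1{12})\lesssim\frac{\nu_p(L_{-t}D_w)}{\delta(w)^p}\lesssim K_t(a,1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:koebe}, the hyperbolic density of $\Omega$ lies between $1/(4\delta)$ and $1/\delta$. On $D_w$ we have $\delta(w)/2\le\delta\le3\delta(w)/2$, and so
\[
h(\Delta(a,\tfrac1{12}))\subset D_w\subset h(\Delta(a,1)).
\]
In the variable $v=h(z)$, \eqref{eq:koebe} and $h\circ\phi_t=L_t\circ h$ give $d\Lambda(z)\asymp\delta(v)^{-2}dA(v)$ and $\phi_t^\#(z)\asymp\delta(v)/\delta(L_tv)$. Integrate over the set where $L_tv\in D_w$.
\end{proof}

For $\sigma>0$ we will bound $K_t$ by means of the symbol $\gamma$. Put
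\[
b(z)=(1-|z|^2)|\gamma'(z)|,\qquad \Sigma_M=\{z\in\D:|z-\tau|\le M(1-|z|)\}.
\]

\begin{lemma}\label{lem:b}
The following hold.
\begin{itemize}
\item[(i)] $\log b$ is Lipschitz with respect to $\varrho$.
\item[(ii)] $\phi_t^\#(z)\le b(z)/b(\phi_t(z))\lesssim1$ for $z\in\D$ and $t\ge0$.
\item[(iii)] For each $M$, $\varrho(z,\phi_t(z))$ is bounded for $z\in\Sigma_M$ and $t\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
The inequality $(1-|z|^2)|P'|\le2\Re P\le2|P|$ gives (i). It also gives $|P(z)|^{\pm1}\lesssim(1-|z|)^{-1}$.

If $\tau=1$, then $\phi_t^\#(z)=b(z)/b(\phi_t(z))$ by \eqref{eq:gen}, which proves (ii). If $\tau=0$, then
\[
\phi_t^\#(z)=\frac{|\phi_t(z)|}{|z|}\,\frac{b(z)}{b(\phi_t(z))}.
\]
This gives the first inequality in (ii), and the second when $|\phi_t(z)|\ge1/2$. When $|\phi_t(z)|<1/2$ we have $b(z)\lesssim1\lesssim b(\phi_t(z))$.

Finally, the hyperbolic speed of $t\mapsto\phi_t(z)$ equals $\phi_t^\#(z)|G(z)|/(1-|z|^2)$, and $|G(z)|\lesssim1-|z|$ on $\Sigma_M$ for both values of $\tau$. This proves (iii).
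\end{proof}

The next inequality combines an integration by parts with the device used in the classical proof that functions of positive real part belong to $H^q$ for $q<1$.

\begin{lemma}\label{lem:hardy}
Let $0<q<1$ and $\beta>0$. There is $M\ge3$ such that every locally Lipschitz $u:\D\to\mathbb R$ vanishing on $\Sigma_M$ satisfies
\[
\int_\D u^2|\gamma'|^q(1-|z|^2)^{\beta-1}\,dA\lesssim\int_\D|\nabla u|^2|\gamma'|^q(1-|z|^2)^{\beta+1}\,dA .
\]
\end{lemma}

\begin{proof}
Let $c=\beta\cos(\pi q/2)$ and $M=\max(3,8/c)$. Then $\Sigma_M$ contains the disk $|z|\le1/2$. Let $J$ be the integral on the right. Put $Q=1/P$, so that the principal power satisfies $\Re Q^q\ge\cos(\pi q/2)|Q|^q$. We have $|\gamma'|^q=m|Q|^q$, where $m=1$ if $\tau=0$ and $m=|1-z|^{-2q}$ if $\tau=1$.

Fix $1/2<R<1$, write $v=R^2-|z|^2$, and set
\[
I_R=\int_{|z|<R}u^2m\,v^{\beta-1}|Q|^q\,dA<\infty .
\]
The function $u^2m\,v^\beta Q^q/z$ is continuous for $|z|\le R$ and has integrable gradient. It vanishes near $0$ and on $|z|=R$. Therefore its $\bar\partial$-derivative has integral zero. Since $\bar\partial v=-z$, this says that
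\[
\beta\int_{|z|<R}u^2m\,v^{\beta-1}Q^q\,dA=\int_{|z|<R}\bar\partial(u^2m)\,v^\beta\,\frac{Q^q}{z}\,dA .
\]
Outside $\Sigma_M$ we have $|z|\ge1/2$ and $v|\nabla m|\le2(1-|z|)|\nabla m|\le4m/M$. Moreover, $|\bar\partial(u^2m)|=\frac12|\nabla(u^2m)|$. Taking real parts and using the Cauchy--Schwarz inequality, we obtain
\[
cI_R\le2\sqrt{I_RJ}+\frac4MI_R .
\]
Thus $I_R\le16J/c^2$, and Fatou's lemma finishes the proof as $R\to1$.
\end{proof}

\begin{proposition}\label{prop:super}
If $1<p<\infty$ and $s>p-2$, then $K_t(a,1)$ is bounded for $a\in\D$ and $t\le1$.
\end{proposition}

\begin{proof}
Since $\sigma>0$, we can choose $0<q<1$ with $\beta=q+\sigma-1>0$. Let $M$ be given by Lemma \ref{lem:hardy}, and let $U=\phi_t^{-1}(\Delta(a,2))$. By \eqref{eq:schwarz} and Lemma \ref{lem:b}(i),(ii), for $z\in U$,
\begin{equation}\label{eq:onU}
1-|z|^2\lesssim1-|a|^2,\qquad \phi_t^\#(z)\lesssim\frac{b(z)}{b(a)}\lesssim1 .
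\end{equation}
The univalence of $\phi_t$ and Lemma \ref{lem:b}(iii) give, respectively,
\begin{equation}\label{eq:area}
\int_U(\phi_t^\#)^2\,d\Lambda\le\Lambda(\Delta(a,2))\lesssim1,\qquad \Lambda(U\cap\Sigma_{2M})\lesssim1 .
\end{equation}
Let $\chi(x)=\min(1,\max(x,0))$ and
\[
u(z)=\chi\big(2-\varrho(\phi_t(z),a)\big)\,\chi\Big(\frac{|z-\tau|}{M(1-|z|)}-1\Big).
\]
This function vanishes on $\Sigma_M$ and equals $1$ on $V=\phi_t^{-1}(\Delta(a,1))\setminus\Sigma_{2M}$. Almost everywhere,
\[
(1-|z|^2)|\nabla u|\lesssim\big(\phi_t^\#+\mathbf 1_{\Sigma_{2M}}\big)\mathbf 1_U .
\]
Observe that $|\gamma'|^q(1-|z|^2)^{\beta-1}dA=b^q(1-|z|^2)^\sigma d\Lambda$. Hence Lemma \ref{lem:hardy}, \eqref{eq:onU} and \eqref{eq:area} yield
\begin{align*}
\int_Vb^q(1-|z|^2)^\sigma\,d\Lambda
&\lesssim\int_U\big((\phi_t^\#)^2+\mathbf 1_{\Sigma_{2M}}\big)b^q(1-|z|^2)^\sigma\,d\Lambda\\
&\lesssim b(a)^q(1-|a|^2)^\sigma .
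\end{align*}
On $V$ we have $(\phi_t^\#)^p\le(\phi_t^\#)^q\lesssim b^q/b(a)^q$, so the contribution of $V$ to $K_t(a,1)$ is bounded. So is that of $U\cap\Sigma_{2M}$, by \eqref{eq:onU} and \eqref{eq:area}.
\end{proof}

\section{Integration operator and related constructions}

In this section $1<p<2$ and $\tau=0$.

\subsection{Subspaces of strong continuity}
We first select a dense part of $T_\gamma(H^\infty)\oplus\C$. No boundedness of $T_\gamma$ or $C_t$ is needed.

\begin{lemma}\label{lem:dense}
The functions $f\in B^p(\Omega)$ for which $(1+|w|)^2|f'(w)|$ is bounded on $\Omega$ are dense in $B^p(\Omega)$.
\end{lemma}

\begin{proof}
A univalent function belongs to $H^{1/3}$ \cite[Theorem 3.16]{Du}, so there is a holomorphic $\Psi$ with $\Re\Psi\ge|h|^{1/3}$. For a polynomial $F$ and $\e>0$, put
\[
g_\e=-\frac{F'P}{(1+\e P)(1+\e\Psi)^3},\qquad F_\e=F(0)+T_\gamma g_\e .
\]
Then $F_\e'=F'(1+\e P)^{-1}(1+\e\Psi)^{-3}$ tends to $F'$ pointwise as $\e\to0$, and $|F_\e'|\le|F'|$. Hence $F_\e\to F$ in $B^p$. Write $F_\e=f_\e\circ h$. By \eqref{eq:koenigs},
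\[
|f_\e'(h(z))|=\frac{|z|}{|\lambda h(z)|}\,|g_\e(z)| .
\]
Koebe's theorem gives $|z/h|\lesssim(1+|h|)^{-1}$. Since $|P/(1+\e P)|\le1/\e$, we also have $|g_\e|\le C_\e(1+|h|)^{-1}$. So $f_\e$ has the required decay, and the lemma follows from the density of the polynomials in $B^p$.
\end{proof}

Next we give a condition that leaves room only for the constants.

\begin{lemma}\label{lem:growth}
Let $\Re\lambda>0$, and suppose that there are no $C,N$ such that $\nu_p(D(0,R))\le CR^N$ for all $R\ge1$. Then $[\phi_t,B^p]=\C$, and $C_t$ is unbounded on $B^p$ for all $t>0$.
\end{lemma}

\begin{proof}
If either conclusion fails, there are $t>0$, $A>1$ and a non-constant $f\in B^p(\Omega)$ with $\nm{C_t^nf}\lesssim A^n$ for all $n$. Choose $r_0>0$ and $m\ge0$ such that $\overline{D(0,r_0)}\subset\Omega$ and $|f'(w)|\gtrsim|w|^m$ on this disk. Let $R_n=r_0e^{nt\Re\lambda}$. For $w\in\Omega$ with $r_0\le|w|<R_n$ we have $|(f\circ L_{nt})'(w)|\gtrsim R_n^{-m-1}$. By \eqref{eq:transfer},
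\[
\nu_p(D(0,R_n))\lesssim1+R_n^{p(m+1)}A^{pn}.
\]
As $(R_n)$ is an increasing geometric sequence, $\nu_p(D(0,R))$ has polynomial growth, contrary to the hypothesis.
\end{proof}

For the domains $\Omega_E$, we obtain subspaces of strong continuity by requiring analytic continuation past the tips of the slits.

\begin{proposition}\label{prop:YR}
Let $(\phi_t)$ be given by \eqref{eq:comb}, and let $\Omega=\Omega_E$.
\begin{itemize}
\item[(i)] $\nu_p$ is finite on bounded sets if and only if $d_E^{p-2}\in L^1(\T)$. Conditions \eqref{eq:cond} and \eqref{eq:arcs} are equivalent.
\item[(ii)] Assume that $d_E^{p-2}\in L^1(\T)$. For $R>1$ let $Y_R$ be the set of $f\in B^p(\Omega)$ that extend holomorphically to $R\Omega=\Omega\cup D(0,R)$. Then each $Y_R$ is a subspace of strong continuity, and $\bigcup_{R>1}Y_R$ is dense in $B^p(\Omega)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\delta_0(w)=|w|\,d_E(w/|w|)$. The identity $|r\zeta-r'\xi|^2=(r-r')^2+rr'|\zeta-\xi|^2$, for $\zeta,\xi\in\T$, shows that
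\begin{equation}\label{eq:delta}
\delta(w)\asymp\delta_0(w)+\max(1-|w|,0).
\end{equation}
Thus $\delta^{p-2}\lesssim\delta_0^{p-2}$, and the two are comparable for $|w|\ge1$. Note also that $\C\setminus\Omega$ has area zero.

(i) The first assertion follows by integration in polar coordinates. Assume \eqref{eq:arcs}. If $|c|\le2r$, then
\[
\nu_p(D(c,r))\lesssim\int_{D(0,3r)}\delta_0^{p-2}\,dA\lesssim r^p.
\]
If $|c|>2r$, then $D(c,r)$ projects radially onto an arc $I$ with $|I|\asymp r/|c|$. Hence $\nu_p(D(c,r))\lesssim r|c|^{p-1}|I|^{p-1}\asymp r^p$.

Conversely, assume \eqref{eq:cond}, and let $I$ be an arc with center $\xi$ and $|I|\le1/10$. Then $L_1(D(\xi,4|I|))\subset\D\subset\Omega$. The disk $D(\xi,2|I|)$ contains the points $r\zeta$ with $1<r<1+|I|$ and $\zeta\in I$. Therefore $|I|\int_Id_E^{p-2}|d\zeta|\lesssim|I|^p$. Longer arcs are handled by subdivision.

(ii) Here the constants may depend on $R$. On $D(0,R)$ we have $\delta\le R+1$. Since $p<2$ and the slits have area zero, it follows that
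\[
\int_{D(0,R)}|f'|^p\,dA\lesssim\nm{f}^p,\qquad f\in Y_R .
\]
Hence $Y_R$ is closed, and $\sup_\D|f'|\lesssim\nm f$ on $Y_R$. Consider
\[
\mathcal N(f)=\int_\Omega|f'|^p\delta_0^{p-2}\,dA .
\]
The weight $\delta_0^{p-2}$ is integrable over $\D$, and it is comparable to $\delta^{p-2}$ outside $\D$. Therefore $\mathcal N(f)\lesssim\nm f^p$ for $f\in Y_R$. On the other hand, $\delta_0$ is homogeneous of degree one, so a change of variables gives $\mathcal N(f\circ L_t)=\mathcal N(f)$. Consequently
\[
\int|(f\circ L_t)'|^p\,d\nu_p\lesssim\mathcal N(f\circ L_t)=\mathcal N(f)\lesssim\nm f^p,\qquad f\in Y_R,\ t\ge0 .
\]
The function $f\circ L_t$ is holomorphic in $R\Omega$ and takes the value $f(0)$ at $0$. So $Y_R$ is invariant and the $C_t$ are uniformly bounded on it. By Lemma \ref{lem:weak}, it is a subspace of strong continuity.

Now let $f$ be as in Lemma \ref{lem:dense} and let $0<t\le1$. Then $f\circ L_t$ is holomorphic in $e^t\Omega$, and $|(f\circ L_t)'(w)|\lesssim(1+|w|)^{-2}$ uniformly in $t$. This majorant belongs to $L^p(\nu_p)$ by \eqref{eq:delta}. Hence $f\circ L_t\in Y_{e^t}$, and $f\circ L_t\to f$ in $B^p(\Omega)$ by dominated convergence. Density follows from Lemma \ref{lem:dense}.
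\end{proof}

\subsection{A technical construction}
We build a symbol with many thin spikes on each of a sequence of scales. Positivity of the real parts prevents cancellation between different scales.

\begin{proposition}\label{prop:hump}
There is a starlike function $h$, with $h(0)=0$ and $\inf_\D|h'|>0$, whose image $\Omega$ is a bounded Jordan domain satisfying $e^{-t}\overline\Omega\subset\Omega$ for all $t>0$, and which has the following property. For every $1<p<2$ we have $h\in B^p$, while \eqref{eq:cond} fails for $L_tw=e^{-t}w$.
\end{proposition}

\begin{proof}
Let $\ell_1=3$ and $\ell_n=e^{n\ell_{n-1}}$ for $n\ge2$. Put
\[
\e_n=2^{-n-1},\qquad \rho_n=1-e^{-\ell_n},\qquad N_n=\lceil e^{\ell_n}\rceil,\qquad \eta_n=\ell_n/N_n,
\]
and define
\[
g_n(z)=\frac{2\e_n}{N_n}\log\frac1{1-\rho_nz^{N_n}},\qquad h(z)=z\exp\sum_{n\ge1}g_n(z).
\]
We have $\nm{g_n}_\infty\le\eta_n$ and $\nm{g_n'}_\infty\le2\e_ne^{\ell_n}$. Therefore, for $n\ge2$,
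\begin{equation}\label{eq:tails}
\sum_{k\ge n}\nm{g_k}_\infty\lesssim\eta_n,\qquad \sum_{k<n}\nm{g_k'}_\infty\le e^{\ell_{n-1}} .
\end{equation}
To estimate the Besov norm of $g_n$, integrate over the circles $|z|=r$, substitute $x=r^{N_n}$, and use $1-r\ge(1-x)/N_n$. This gives
\begin{align*}
\nm{g_n}_{B^p}^p&\lesssim\int_0^1\frac{r^{N_n-1}(1-r)^{p-2}}{(1-\rho_nr^{N_n})^{p-1}}\,dr\\
&\le N_n^{1-p}\int_0^1\frac{(1-x)^{p-2}}{(1-\rho_nx)^{p-1}}\,dx\lesssim N_n^{1-p}\ell_n .
\end{align*}
So $\sum g_n$ converges uniformly and in $B^p$. Thus $h\in B^p$, $h$ is continuous on $\overline\D$, and $|h(z)|\asymp|z|$. Furthermore,
\begin{equation}\label{eq:symbol}
\frac{zh'(z)}{h(z)}=\frac12+\sum_{n\ge1}\e_nQ_n(z),\qquad Q_n(z)=\frac{1+\rho_nz^{N_n}}{1-\rho_nz^{N_n}} .
\end{equation}
The real part of this function is at least $1/2$. Hence $h$ is starlike and $\inf|h'|>0$. Also $\partial_\theta\arg h(re^{i\theta})\ge1/2$, so $\arg h(e^{i\theta})$ is strictly increasing, with total increment $2\pi$. It follows that $\partial\Omega$ is a Jordan curve meeting each ray from $0$ exactly once. In particular $e^{-t}\overline\Omega\subset\Omega$ for $t>0$.

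It remains to disprove \eqref{eq:cond}. Let $S_n=\D\cap D(1,\eta_n)$, $n\ge2$. By \eqref{eq:tails},
\[
h(S_n)\subset D(h(1),r_n),\qquad r_n=Ce^{\ell_{n-1}}\eta_n\to0 .
\]
For large $n$ we therefore have $L_1(D(h(1),2r_n))\subset\Omega$.

Write $N=N_n$ and $\ell=\ell_n$. For each $N$-th root of unity $\xi$, consider
\[
W_\xi=\{(1-y)e^{i\theta}\xi:\ e^{-\ell}/N<y<1/N,\ |\theta|<y\}.
\]
These sets are disjoint. We have $W_\xi\subset S_n$ when $|\xi-1|<(\ell-2)/N$, and the number of such $\xi$ is $\gtrsim\ell$. On $W_\xi$,
\[
|1-\rho_nz^N|\le e^{-\ell}+N|z-\xi|\le3Ny,\qquad 1-|\rho_nz^N|^2\ge Ny/2,
\]
and hence $\Re Q_n\gtrsim1/(Ny)$. By \eqref{eq:symbol}, $|h'|\gtrsim\e_n\Re Q_n$. Now \eqref{eq:transfer} yields
\begin{align*}
\nu_p(D(h(1),r_n))&\gtrsim\int_{S_n}|h'|^p(1-|z|^2)^{p-2}\,dA\\
&\gtrsim\ell\,\frac{\e_n^p}{N^p}\int_{e^{-\ell}/N}^{1/N}\frac{dy}y=\e_n^p\,\ell_n^{2-p}\eta_n^p .
\end{align*}
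Consequently
\[
\frac{\nu_p(D(h(1),r_n))}{r_n^p}\gtrsim2^{-np}\exp\big(((2-p)n-p)\ell_{n-1}\big)\to\infty. \qedhere
\]
\end{proof}

\section{Main results on semigroups}

\subsection{Strong continuity on the whole space}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Conditions (i) and (ii) are equivalent by Lemma \ref{lem:weak}. For $c\in\C$ and $0\le t\le1$ put
\[
r_c(t)=\tfrac12\dist(c,\C\setminus L_{-t}\Omega)=\tfrac12|L_{-t}'|\,\delta(L_tc).
\]
The first expression shows that $r_c$ is non-decreasing, and the second that it is continuous. The disks $L_{-t}D_w$, $w\in\Omega$, are precisely the disks $D(c,r_c(t))$ with $r_c(t)>0$, and the radius of $L_{-t}D_w$ is comparable to $\delta(w)$. By Lemmas \ref{lem:K} and \ref{lem:model}, (ii) is therefore equivalent to
\begin{equation}\label{eq:rc}
\nu_p\big(D(c,r_c(t))\big)\lesssim r_c(t)^p,\qquad c\in\C,\ 0\le t\le1 .
\end{equation}
The disks in \eqref{eq:cond} are those with $r\le r_c(1)$, so (iii) implies \eqref{eq:rc}.

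Conversely, assume \eqref{eq:rc} and let $0<r\le r_c(1)$. If $r>r_c(0)$, then $r=r_c(t)$ for some $t\le1$, and \eqref{eq:rc} applies. If $r\le r_c(0)$, then $\delta\ge r$ on $D(c,r)$, and $\nu_p(D(c,r))\le\pi r^p$ because $p<2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
For $s>p-2$, combine Proposition \ref{prop:super} with Lemmas \ref{lem:K} and \ref{lem:weak}. The line $s=p-2$ is known: all semigroups are strongly continuous on $B^p$ if $p\ge2$, and some are not if $p<2$ \cite[Corollary 3.3 and Proposition 3.5]{AJS}.

Let $s<p-2$. Every $f\in D^p_s$ satisfies $|f'(z)|\lesssim(1-|z|)^{-(s+2)/p}$ with $(s+2)/p<1$, and hence extends continuously to $\overline\D$. Take the semigroup \eqref{eq:comb} with $E$ infinite, and let $\xi$ be an accumulation point of $E$. For $e^{-t}<r<1$, the boundary of $\phi_t(\D)$ is not locally connected at $h^{-1}(r\xi)$. So $\phi_t$ has no continuous extension to $\overline\D$ \cite[Theorem 2.1]{Po}, and $C_tz\notin D^p_s$.
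\end{proof}

\subsection{Existence of $[\phi_t,B^p]$}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Part (b) is contained in Theorem \ref{thm:char}, and the last assertion is Proposition \ref{prop:YR}(i). In case (a), $\Omega$ is not a disk, so $\Re\lambda>0$ and Lemma \ref{lem:growth} applies.

In case (c), $\nu_p$ is finite on bounded sets and \eqref{eq:cond} fails. We claim that the subspaces of strong continuity have dense union. For \eqref{eq:comb} this is Proposition \ref{prop:YR}(ii).

Let $\Omega$ be a bounded Jordan domain, so that $\nu_p$ is a finite measure. The polynomials in $w$ of degree at most $n$ lie in $B^p(\Omega)$. They form a subspace of strong continuity, since $w^k\circ L_t=e^{-k\lambda t}w^k$. Every bounded holomorphic function on $\Omega$ is a pointwise limit of a uniformly bounded sequence of polynomials. Indeed, $h$ extends to a homeomorphism of the closures, so dilation in $\D$ reduces this to functions continuous on $\overline\Omega$, and for these Mergelyan's theorem applies. We use this for $f'$, with $f$ as in Lemma \ref{lem:dense}. By dominated convergence, $f$ is a limit of polynomials in $B^p(\Omega)$. This proves the claim.

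If $[\phi_t,B^p]$ existed, it would be closed and would contain a dense set. It would thus equal $B^p$, and Theorem \ref{thm:char} would give \eqref{eq:cond}, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:AJS}]
Let $E=E_p$. A component $J$ of $\T\setminus E$ contributes an amount comparable to $|J|^{p-1}$ to the integral of $d_E^{p-2}$. Since $(\theta_k-\theta_{k+1})^{p-1}=k^{-4}$, this function is integrable. Let $I_n=\{e^{i\theta}:0<\theta<\theta_n\}$. As in \cite{AJS}, we have $|I_n|^{p-1}\asymp n^{p-5}$, and so
\[
\frac1{|I_n|^{p-1}}\int_{I_n}d_E^{p-2}\,|d\zeta|\asymp n^{5-p}\sum_{k\ge n}k^{-4}\asymp n^{2-p}\to\infty .
\]
Thus \eqref{eq:arcs} fails, and we are in case (c) of Theorem \ref{thm:exist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
(i) Let $h$ be given by Proposition \ref{prop:hump}, and let $\phi_t=h^{-1}(e^{-t}h)$. Then
\[
|\phi_t'|=e^{-t}\frac{|h'|}{|h'\circ\phi_t|}\lesssim|h'| .
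\]
So $\phi_t\in B^p$, and $\phi_t\to z$ in $B^p$ by dominated convergence. For $t>0$ the set $\phi_t(\D)$ is relatively compact in $\D$, and
\[
\nm{(C_tf)'}_{A^p_{p-2}}\le\nm{\phi_t}_{B^p}\sup_{\phi_t(\D)}|f'| .
\]
By Montel's theorem, $C_t$ is compact.

Since \eqref{eq:cond} fails, every subspace of strong continuity $Y$ is proper. The proof of Theorem \ref{thm:exist} shows that the eigenfunctions $h^k$, $k\ge0$, span a dense subspace of $B^p$. Hence $h^k\notin Y$ for some $k$, and $Y+\C h^k$ is a larger subspace of strong continuity.

(ii) Let $M_k=2^{k^2}$ and
\[
\Omega=\C\setminus\bigcup_{k\ge0}\{r\zeta:\ r\ge e^k,\ \zeta^{M_k}=1\}.
\]
This is a starlike domain. Let $h$ be a Riemann map onto it with $h(0)=0$, and let $\phi_t=h^{-1}(e^{-t}h)$. We have
\begin{equation}\label{eq:narrow}
\delta(w)\le\pi|w|/M_k,\qquad |w|\ge e^k .
\end{equation}
Therefore $\nu_p(D(0,e^{k+1}))\gtrsim M_k^{2-p}$. By Lemma \ref{lem:growth}, $[\phi_t,B^p]=\C$ and $C_t$ is unbounded for $t>0$.

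Fix $t>0$; we show that $\phi_t\in B^p$. By Fubini's theorem, with $s=p-2$,
\begin{align*}
\nm{\phi_t'}^p_{A^p_{p-2}}&=\int_\D(1-|\phi_t|^2)^p(\phi_t^\#)^p\,d\Lambda\\
&\asymp\int_\D K_t(a,\tfrac1{12})(1-|a|^2)^{p-2}\,dA(a).
\end{align*}
Let $w=h(a)$, and suppose that $|w|\le e^{k+2}$. Since $\delta(v)\le|v|+1$ for all $v$, a point of $\partial\Omega$ nearest to a given $v\in L_{-t}D_w$ has modulus less than $e^{k+4+t}$. It thus lies on one of at most $M_j$ fixed lines through the origin, where $j=\lfloor k+4+t\rfloor$. For any line $\Gamma$, the integral of $\dist(\cdot,\Gamma)^{p-2}$ over a disk of radius $r$ is $\lesssim r^p$. So Lemma \ref{lem:model} gives $K_t(a,\frac1{12})\lesssim M_j$.

If moreover $|w|\ge e^{k+1}$, then \eqref{eq:koebe} and \eqref{eq:narrow} give $\varrho(0,a)\ge M_k/(4\pi)$. Hence $1-|a|\le2e^{-M_k/(2\pi)}$. Splitting $\D$ into the set where $|h|<e$ and the sets where $e^{k+1}\le|h|<e^{k+2}$, we obtain
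\[
\nm{\phi_t'}^p_{A^p_{p-2}}\lesssim1+\sum_{k\ge0}M_{\lfloor k+4+t\rfloor}\,e^{-(p-1)M_k/(2\pi)}<\infty .
\]
Finally, $\D\setminus\phi_t(\D)$ has area zero for every $t$. For a semigroup contained in $B^p$, this implies that $\phi_t\to z$ in $B^p$ \cite[Proposition 3.8]{AJS}.
\end{proof}

\end{document}
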